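# Rotation sets in higher genus are star-shaped, but need not be finite unions of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the homological rotation set of every homeomorphism isotopic to the identity of a closed orientable surface of genus at least two is star-shaped about the origin. We disprove, in every such genus, Guihéneuf's conjecture that it is a finite union of convex sets. The counterexamples are real-analytic, area-preserving and transitive. More generally, every compact star-shaped subset of an orthant is a linear slice of a rotation set. The conjecture becomes true, for all homeomorphisms, modulo the radical of the intersection form on the span of the rotation set.

## 1. Introduction

Let $S=\mathbb H/\Gamma$ be a closed oriented hyperbolic surface of genus $g\ge2$, and let $f\in\mathrm{Homeo}_0(S)$. Let $F$ be the lift of $f$ that commutes with $\Gamma$. By integrating closed 1-forms, choose a smooth map $\Phi:\mathbb H\to H_1(S,\mathbb R)$ with $\Phi(\gamma p)=\Phi(p)+[\gamma]$. Put
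$$\Delta_n(p)=\Phi(F^np)-\Phi(p).$$
The *rotation set* $\operatorname{rot}(f)$ is the set of limits of sequences $\Delta_{n_k}(p_k)/n_k$ with $n_k\to\infty$. It is compact and connected, and it contains $0$.

### Known results

On the torus, rotation sets are convex (Misiurewicz–Ziemian [MZ]). In higher genus they need not be, and Alonso, Brum and Passeggi [ABP] asked whether they have any simple structure. To our knowledge the best results so far are the following.

* For a $C^0$ open and dense set of $f$, the rotation set is a union of at most $2^{5g-3}$ convex sets containing $0$ [ABP].
* García-Sassi, Guihéneuf and Lessa [GGL], extending work of Lellouch [L], described the subset formed by the rotation vectors of ergodic measures.
* If $\operatorname{rot}(f)$ spans $H_1(S,\mathbb R)$, it is a union of at most $\max(g,\lfloor g^2/4\rfloor)$ convex sets containing $0$ (Guihéneuf [G1], based on [G2]).
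* Guihéneuf and Militon [GM] proved that a different invariant, the set of speeds along geodesics of $\mathbb H$, is star-shaped. Their proof truncates displacements, which does not preserve homological directions.

Guihéneuf conjectured [G1, Conjecture 1.5] that every rotation set is a union of at most $m(g)$ convex sets, with $m(g)\le 2^{5g-5}$.

### New results

**Theorem A.** *For every $f\in\mathrm{Homeo}_0(S)$, the set $\operatorname{rot}(f)$ is star-shaped about $0$.*

**Theorem B.** *In every genus $g\ge2$ there is a real-analytic area-preserving flow with finitely many rest points, whose time-one map $f$ is topologically transitive, such that $\operatorname{rot}(f)$ is not a countable union of convex sets. In genus two one can take*
$$\operatorname{rot}(f)=\{xw_0+yw_1:\ x,y\ge0,\ \sqrt x+\sqrt y\le1\}$$
*with $w_0,w_1$ linearly independent.*

So the conjecture is false. In the genus-two example the sets $\Delta_n(\mathbb H)/n$ have no Hausdorff limit, which answers another question of [ABP, §2.1].

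**Theorem C.** *Let $K\subset[0,\infty)^d$ be compact and star-shaped about $0$. On the surface of genus $1+2^d(d+3)$ there is a real-analytic area-preserving flow, whose rest points are nondegenerate saddles, with the following property. Its time-one map $f$ satisfies $\iota^{-1}(\operatorname{rot}(f))=K$ for some injective linear map $\iota:\mathbb R^d\to H_1(S,\mathbb R)$.*

**Corollary.** *The linear images of linear slices of rotation sets, over all $g\ge2$, are exactly the compact sets that are star-shaped about $0$. Every nonempty compact subset of $\mathbb R^d$ is affinely isomorphic to an affine slice of a rotation set.*

*Proof.* Linear slices and images preserve the conclusion of Theorem A. Conversely, a star-shaped $K\subset\mathbb R^d$ is a linear image of $\{(u^+,u^-):u\in K\}\subset[0,\infty)^{2d}$, to which Theorem C applies. For the second assertion, translate $K$ into the orthant and apply Theorem C to $\{t(u,1):u\in K,\ 0\le t\le1\}$. ∎

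The last theorem shows that the conjecture can fail only because of isotropic directions. Write $\wedge$ for the intersection form.

**Theorem D.** *Let $f\in\mathrm{Homeo}_0(S)$, let $V$ be the span of $\operatorname{rot}(f)$, and let $V_0=\{v\in V:v\wedge V=0\}$. The image of $\operatorname{rot}(f)$ in $V/V_0$ is a union of at most $\binom g{\lfloor g/2\rfloor}$ compact convex sets containing $0$.*

In particular the conjecture holds whenever $V$ is symplectic. The case $V=H_1(S,\mathbb R)$ is Guihéneuf's theorem, where the bound is sharper. We do not decide whether the conjecture holds when $f$ has no irrational tracking lamination in the sense of [GGL].

## 2. Preliminaries

Fix a Euclidean norm on $H_1(S,\mathbb R)$ for which $\Phi$ is 1-Lipschitz. Fix $\Lambda\ge1$ with $d(p,Fp)\le\Lambda$ for all $p$. The lift $F$ extends by the identity to $\partial\mathbb H$, and it has a fixed point in $\mathbb H$ because $\chi(S)\ne0$. We use the following results.

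**(I)** [BCL, Corollary 1.2 and the remark after it.] There are a closed set $Z\subset S$ and an isotopy from the identity to $f$, fixing $Z$ pointwise, with the following property. For each component $Y$ of $S\setminus Z$, the lifted isotopy on the universal cover $\hat Y$ ends at a homeomorphism $\hat f$ without fixed points.

Here $Z\neq\emptyset$ because $F$ has a fixed point. Hence $\hat Y$ is a plane. The map $\hat f$ commutes with the deck group of $\hat Y$.

**(II)** (Brouwer; see [F, Proposition 1.3].) Let $h$ be an orientation-preserving homeomorphism of the plane without fixed points. Let $D$ be a closed disc that is *free*, meaning $hD\cap D=\emptyset$. Then the discs $h^tD$, $t\in\mathbb Z$, are pairwise disjoint.

**(III)** [GGL, Theorems A and F.] There are finitely many pairwise $\wedge$-orthogonal compact convex sets $C_i\subset\operatorname{rot}(f)$ containing $0$, in each of which the rotation vectors of periodic orbits are dense. The rotation vector of an ergodic measure either lies in some $C_i$ or is orthogonal to the rotation vectors of all ergodic measures. Also, $\operatorname{rot}(f)$ lies in the convex hull of the ergodic rotation vectors [P].

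Statement (III) is used only for Theorem D. The next lemma and the idea of its proof come from the quasi-convexity of fundamental domains in [GM].

**Lemma 1.** *There is $R$ with the following property. For all $p\in\mathbb H$, $n\in\mathbb Z$ and $o\in[p,F^np]$, some $p'$ satisfies $d(p',p)\le R$ and $d(F^np',o)\le R$.*

*Proof.* Take closed half-planes $H_1,H_2$ and points $o_i\in\partial H_i$. A high power $\gamma$ of a suitable element of $\Gamma$ maps the closure of $H_1$ in $\overline{\mathbb H}$ off the closure of $\mathbb H\setminus H_2$. This is an open condition, and $\Gamma\times\Gamma$ acts cocompactly on such configurations. So we can require $d(\gamma o_1,o_2)<R_0$ with $R_0$ uniform.

Let $\beta$ be a compact arc disjoint from its nontrivial translates. We claim that every point $o$ of the geodesic segment joining its endpoints is within $R_0$ of $\beta$.

Suppose not, and let $\ell$ be the line containing that segment. Some subarc $\beta'$ meets $\ell$ exactly at its endpoints $a,b$, which lie on opposite sides of $o$. It lies in a half-plane $H$ bounded by $\ell$. The Jordan domain $\Omega$ bounded by $\beta'\cup[a,b]$ contains $B(o,R_0)\cap\operatorname{int}H$. Choose $\gamma$ with $\gamma H\subset\operatorname{int}H$ and $d(\gamma a,o)<R_0$. Then $\gamma\beta'$ starts in $\Omega$ and misses $\partial\Omega$, so it lies in $\Omega$.

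Let $m\in\beta'$ be farthest from $\ell$. By convexity, no point of $\Omega$ is farther. But $d(\gamma m,\ell)>d(\gamma m,\gamma\ell)=d(m,\ell)$. This proves the claim.

Now join $p$ to a nearest fixed point $z$ of $F$. The segment $[z,p]$ projects injectively to $S$, so the claim applies to $F^n[z,p]$. The point $o$ is within $\operatorname{diam}S$ of $[z,F^np]$, and the lemma follows with $p'\in[z,p]$. ∎

Apart from the notation above, the notation of Sections 3, 4 and 5–6 is local.

## 3. Proof of Theorem A

The main tool is a finite-time relative of the triple boundary lemma of Koropecki, Le Calvez and Tal [KLT]. It says that three well-separated unbounded sets cannot all start meeting a free disc at about the same time and also all stop meeting it at about the same time.

**Lemma 2.** *Let $h,D$ be as in (II), and let $w\ge1$ be an integer. Let $A_1,A_2,A_3$ be unbounded path-connected sets such that $hA_i\cap A_i\ne\emptyset$ and*
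$$h^tA_i\cap A_j=\emptyset\qquad(i\ne j,\ |t|\le2w).$$
*Put $\mathcal N_i=\{t\in\mathbb Z:h^tA_i\cap D\ne\emptyset\}$. Then there are no integers $a,b$ such that every $\mathcal N_i$*

* *misses $[a-w,a]$ and meets $(a,a+w]$, and*
* *meets $[b-w,b)$ and misses $[b,b+w]$.*

*Proof.* Suppose $a,b$ exist. Then $a\neq b$, so $D_a=h^{-a}D$ and $D_b=h^{-b}D$ are disjoint by (II).

The path-connected set $\bigcup_{t=0}^wh^tA_i$ meets $D_a$ and misses $D_b$. The path-connected set $\bigcup_{t=-w}^0h^tA_i$ meets $D_b$ and misses $D_a$. Fix $o_i\in A_i$. Take paths in these two sets from $o_i$ to $D_a$ and to $D_b$, stopped at first contact.

Let $D_\infty$ be a closed disc about $\infty$ in the sphere that misses $D_a$, $D_b$ and these six paths. Join $o_i$ to $D_\infty$ inside $A_i$, again stopping at first contact. This path misses $D_a\cup D_b$.

For each $i$, the union of the three paths contains an embedded tripod that meets the three discs exactly at its three endpoints. The tripods lie in the pairwise disjoint sets $\bigcup_{|t|\le w}h^tA_i$. Joining their endpoints to the centres of the discs embeds $K_{3,3}$ in the sphere, which is impossible. ∎

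Suppose now that $v\in\operatorname{rot}(f)$ and $\lambda v\notin\operatorname{rot}(f)$ for some $0<\lambda<1$. Then $0<|v|\le\Lambda$. Put $c=|v|/(2\Lambda)$ and fix $\varepsilon>0$ with
$$4\varepsilon<\min\{|v|,\ c\cdot\operatorname{dist}(\lambda v,\operatorname{rot}(f))\}.$$
By compactness, the distance from $\Delta_t(p')/t$ to $\operatorname{rot}(f)$ tends to $0$ uniformly in $p'$. Hence, for large $n$,
$$|\Delta_t(p')-\lambda tv|>4\varepsilon n\qquad\text{for all }p'\in\mathbb H\text{ and }t\ge cn.\tag{1}$$

Put $\delta=\varepsilon/(4\Lambda)$ and fix an integer $M>2(2+1/(\lambda\delta))^2$. We work along a sequence of pairs $(p,n)$ with $n\to\infty$ and $\Delta_n(p)=nv+o(n)$. Implied constants do not depend on the term of the sequence.

**Step 1: many returns to one free disc.** The function $\Delta_1$ descends to $S$. The set $X=\{|\Delta_1|\ge\varepsilon/4\}\subset S$ is compact and disjoint from $Z$. Cover it by $m$ closed discs in $S\setminus Z$. Take them so small that their lifts to $\mathbb H$ have diameter at most $1$ and their lifts to the covers in (I) are free. Fix an integer $L\ge4(1+2\Lambda)mM/\varepsilon$.

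Let $t_0$ be the last time in $[0,n]$ with $|\Delta_{t_0}(p)-nv|>\varepsilon n$. The displacement between times $t_0+1$ and $n$ has norm at least $\varepsilon n-o(n)$. So some block $[u,u+L]\subset(t_0,n]$ has displacement of norm at least $\varepsilon L/2$.

Project the points $\Phi(F^tp)$ of this block orthogonally onto the direction of that displacement. The intervals between consecutive projections cover a length of at least $\varepsilon L/2$. Steps starting outside $X$ cover at most $\varepsilon L/4$. Steps starting in any one lifted disc cover at most $1+2\Lambda$. Therefore the block visits at least $mM$ distinct lifted discs.

We obtain one disc $D$ of the cover and times $t_1,\dots,t_M\in[0,n]$ such that the points $F^{t_i}p$ lie in distinct lifts of $D$, and
$$|t_i-t_j|\le L,\qquad|\Delta_{t_i}(p)-nv|\le\varepsilon n.\tag{2}$$

**Step 2: applying Lemma 2.** Let $x\in S$ be the projection of $p$, and let $Y$ be its component of $S\setminus Z$. Choose $\hat x\in\hat Y$ over $x$, and lift $\hat Y\to S$ to $P:\hat Y\to\mathbb H$ with $P\hat x=p$. Then $P\hat f=FP$, and $P$ is equivariant for a homomorphism of deck groups $\hat\gamma\mapsto\gamma$.

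Let $A\subset\hat Y$ be the union of two paths starting at $\hat x$:

* the lifted isotopy trajectory from $\hat x$ to $\hat f\hat x$;
* the lift of a shortest geodesic from $x$ to $Z$, without its last point.

Then $A$ is path-connected and unbounded in $\hat Y$, and it meets $\hat fA$. The set $P(A)$ lies within $O(1)$ of $p$.

Fix a lift $\hat D\subset\hat Y$ of $D$ and write $\hat f^{t_i}\hat x\in\hat\gamma_i\hat D$. By Step 1 the elements $\gamma_i\in\Gamma$ are distinct. Put
$$A_i=\hat\gamma_i^{-1}A,\qquad\mathcal N_i=\{t:\hat f^tA_i\cap\hat D\ne\emptyset\},\qquad w=\lfloor\delta n\rfloor.$$
Note that $t_i\in\mathcal N_i$.

Let $t\in\mathcal N_i$ with $t\ge0$. By (2), some $p'\in P(A)$ satisfies $|\Delta_t(p')-nv|\le2\varepsilon n$. This forces $t\ge cn$, and then (1) gives $|n-\lambda t|\,|v|>2\varepsilon n$. Hence every nonnegative element of $\mathcal N_i$ is more than $8w$ away from both $0$ and $n/\lambda$.

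Let $a_i$ and $b_i$ be the least and greatest elements of $\mathcal N_i\cap[0,n/\lambda]$. By the choice of $M$ and the pigeonhole principle, three indices have their $a_i$ in a common interval $(a,a+w]$ and their $b_i$ in a common interval $[b-w,b)$. These three satisfy both bullet conditions of Lemma 2. So the disjointness hypothesis of that lemma fails:
$$\hat f^tA_i\cap A_j\ne\emptyset\qquad\text{for some }i\ne j\text{ and }|t|\le2w.$$

**Step 3: the displacement follows an axis.** Put $\gamma=\gamma_j\gamma_i^{-1}\ne1$ and $q=F^{t_i}p$. Applying $P$ to the last intersection, and using (2) for the second estimate, gives
$$d(p,\gamma p)\le2w\Lambda+O(1)\le\varepsilon n,\qquad d(q,\gamma q)=O(1).$$

Let $\ell$ be the axis of $\gamma$ and $|\gamma|$ its translation length. This length is $O(1)$ and is at least the systole of $S$. From
$$\sinh\tfrac12d(y,\gamma y)=\cosh d(y,\ell)\,\sinh\tfrac12|\gamma|$$
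and convexity, $[p,q]$ lies within $\varepsilon n/2+O(1)$ of $\ell$. By equivariance, $\Phi(\ell)$ lies within $O(1)$ of an affine line. So the path $\Phi([p,q])$ lies within $\varepsilon n$ of that line.

By continuity of the orthogonal projection to the line, this path passes within $2\varepsilon n$ of every point of the segment $[\Phi(p),\Phi(q)]$. Take the point with parameter $\lambda t_i/n$ and use (2). We find $o\in[p,q]$ with
$$|\Phi(o)-\Phi(p)-\lambda t_iv|\le3\varepsilon n.$$
Lemma 1 now gives $p'$ with $|\Delta_{t_i}(p')-\lambda t_iv|\le3\varepsilon n+2R$. Since $t_i\ge cn$, this contradicts (1). ∎

## 4. Proof of Theorem D

When $v$ is the rotation vector of an ergodic measure, the following proposition is contained in Lellouch's theorem [L]. Here $v$ is arbitrary.

**Proposition 3.** *Let $v\in\operatorname{rot}(f)$, and let $u$ be the rotation vector of a periodic orbit. If $u\wedge v\ne0$, then $[u,v]\subset\operatorname{rot}(f)$.*

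*Proof.* Write $F^mz=Tz$ and $u=[T]/m$. Let $\ell$ be the axis of $T$. Let $\xi:\mathbb H\to\mathbb R$ be the orthogonal projection to $\ell$, scaled so that $\xi\circ T=\xi+1$. By subadditivity, the limit
$$s=\lim_{t\to\infty}\frac1t\sup_y\big(\xi(F^ty)-\xi(y)\big)$$
exists, and $s\ge1/m$. By Theorem A it suffices to prove $[v,s[T]]\subset\operatorname{rot}(f)$.

Take a sequence $(p,n)$ with $\Delta_n(p)=nv+o(n)$, and put $q=F^np$.

*A deep crossing.* Let $p',q'\in[p,q]$ be at distance $2\delta n$ from $p,q$ respectively. Fix $\delta\in(0,1)$ small. Since $v\wedge[T]\ne0$, the number of translates of $\ell$ that cross $[p',q']$ tends to infinity. By thinness of triangles, any such translate that comes within $\delta n$ of $p$ or $q$ also comes within $1$ of $p'$ or $q'$. Only boundedly many translates do that. So, after translating $p$, we may assume that $\ell$ separates $p$ from $q$ and is at distance at least $\delta n$ from both.

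Let $A$ and $B$ be the rays from $p$ and $q$ that run directly away from $\ell$. The function $\xi$ is constant on each.

Fix $C>2$ and put $\sigma=s\delta/(8\Lambda)$. We have $|\xi(Fy)-\xi(y)|=O(e^{-d(y,\ell)})$. Hence an orbit starting in $A\cup B$ changes $\xi$ by $o(1)$ during its first $\lfloor\delta n/(2\Lambda)\rfloor$ steps. By the definition of $s$, for large $n$,
$$\xi(F^ty)-\xi(y)\le\max\{\tfrac12,\ st-2\sigma n\}\qquad(y\in A\cup B,\ 0\le t\le Cn).\tag{3}$$

Choose positive integers $a,b$ with $s-\sigma/C<a/b<s$, and put $h=T^{-a}F^b$. For $1\le k\le Cn/b$ we have $ka\ge\max\{1,skb-\sigma n\}$. Therefore (3) gives
$$h^kA\cap A=\emptyset=h^kB\cap B.\tag{4}$$
Let $E=\{e\in\mathbb Z:h^eF^nA\cap B\ne\emptyset\}$. It contains $0$.

*Claim 1: if $e\in E$ and $1\le k\le Cn/b$, then $e+k\in E$ or $e-k\in E$.*

The set $h^eF^nA\cup B$ contains a crosscut $P$ of $\mathbb H$ whose ideal endpoints lie on opposite sides of $\ell$. The function $\xi$ is bounded on $P$. Let $O$ be the side of $P$ adjacent to the repelling fixed point of $T$. Then $\{\xi<-\beta\}\subset O\subset\{\xi\le\beta\}$ for some $\beta$.

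The map $h^k$ moves the endpoints of $P$ towards that fixed point. So if $h^kP\cap P=\emptyset$, then $h^kO\subset O$. As $h$ commutes with $T$, this bounds $\xi(h^{kj}y)-\xi(y)$ from above, uniformly in $y$ and $j\ge0$. That contradicts $a/b<s$. Thus $h^kP$ meets $P$, and the claim follows from (4).

*Claim 2: $-k\notin E$ for $n/b\le k\le Cn/b$.*

Otherwise some $y\in B$ has $F^{kb-n}y\in T^{ka}A$. Applying (3) twice gives
$$ka=\big(\xi(q)-\xi(p)\big)+\big(\xi(F^{kb-n}y)-\xi(y)\big)\le skb-2\sigma n+\tfrac12,$$
which contradicts $ka\ge skb-\sigma n$.

*Conclusion.* Apply Claim 1 to the least element of $E\cap(-n/b,0]$, for $k\le(C-1)n/b$. By Claim 2, the set $E$ contains every integer $e\in[0,(C-2)n/b]$.

For such $e$, some $y\in A$ has $F^{n+be}y\in T^{ae}B$. The segment $[y,F^{n+be}y]$ crosses $\ell$. By thinness of triangles it passes within $1$ of $p$ and then within $1$ of $T^{ae}q$. Apply Lemma 1 with time $n+be$, and then with time $-(n+be)$. We obtain an orbit segment of length $n+be$ that starts within $O(1)$ of $p$ and ends within $O(1)$ of $T^{ae}q$. Its displacement is $nv+ae[T]+o(n)$. Hence
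$$\frac{v+t(a/b)[T]}{1+t}\in\operatorname{rot}(f)\qquad(0\le t\le C-2).$$
Letting $C\to\infty$ proves the proposition. ∎

*Proof of Theorem D.* Let $\pi:V\to V/V_0$ be the projection. Among the sets $C_i$ of (III), keep those not contained in $V_0$. Every ergodic rotation vector lies in $V_0$ or in one of these. Each of them therefore contains two vectors with nonzero intersection. They are pairwise orthogonal, so there are at most $g$ of them.

For $v\in\operatorname{rot}(f)$, put
$$I(v)=\{i:v\wedge C_i\ne0\},\qquad K_{I(v)}=\operatorname{conv}\Big(\{0\}\cup\bigcup_{i\in I(v)}C_i\Big).$$
By (III), $\pi v=\sum t_i\pi c_i$ with $c_i\in C_i$, $t_i\ge0$ and $\sum t_i\le1$. If $i\notin I(v)$, orthogonality gives $t_ic_i\in V_0$. So $\pi v\in\pi K_{I(v)}$.

Next, for each $i\in I(v)$ choose a periodic rotation vector $u_i\in C_i$ with $u_i\wedge v\ne0$. Such vectors are dense in $C_i$. Consider a convex combination of $v$ and of the $u_j$ with $j<i$, in which $v$ has positive weight. It still has nonzero intersection with $u_i$. Applying Proposition 3 successively and taking closures gives $K_{I(v)}\subset\operatorname{rot}(f)$.

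Thus $\pi(\operatorname{rot}(f))$ is the union of the sets $\pi K_{I(v)}$. Only the maximal sets $I(v)$ are needed, and Sperner's theorem bounds their number by $\binom g{\lfloor g/2\rfloor}$. ∎

## 5. A family of analytic flows

The flows are time changes of minimal, non-uniquely ergodic skew products of the kind introduced by Veech [V]. To switch between the statistics of two ergodic measures, an orbit must pass very close to a saddle. We choose a Liouville slope so as to prescribe how long this takes.

### 5.1 Parameters

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ denote the distance to $0$. Fix an irrational $\alpha$ with the following property. For every nonempty open interval $U\subset(0,\infty)$, infinitely many reduced fractions $p/q$ satisfy
$$\theta:=q\alpha-p>0,\qquad q^{-1}\log(1/\theta)\in U.$$
Such $\alpha$ form a residual set. Indeed, for each rational interval $U$ and each lower bound on $q$, the existence of one such fraction is an open and dense condition.

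Let $r\ge1$ and $Q=(\mathbb Z/2)^r$, with basis $e_1,\dots,e_r$. Put $e'_j=e_j+e_{j+1}$, where $e_{r+1}=0$. The input of the construction is, for each $k\ge1$, a number $\lambda_k>0$ and integers
$$0=c_{k,0}<c_{k,1}<\dots<c_{k,r}.$$

We choose reduced fractions $p_k/q_k$ inductively, with $\theta_k=q_k\alpha-p_k>0$. They determine
$$N_{k,j}=\sum_{i\le k}2c_{i,j}q_i,\qquad N_k=N_{k,r},\qquad b_{k,j}=\sum_{i\le k}2c_{i,j}\theta_i\equiv N_{k,j}\alpha\pmod 1.$$
Define the *levels* $J^k_m=[0,\theta_k)+m\alpha\subset\mathbb T$ for $m\in\mathbb Z$. Let $\chi_{k,j}$ be the indicator function on $\mathbb Z$ of
$$\bigcup_{0\le i<c_{k,j}}(2iq_k,(2i+1)q_k].$$
Define $Q$-valued step functions on $\mathbb T$ by
$$\phi_k=\sum_{j=1}^re'_j\mathbf 1_{[0,b_{k,j})},\qquad
\psi_k=\sum_{j=1}^re'_j\sum_m\chi_{k,j}(m-N_{k-1,j})\mathbf 1_{J^k_m},\qquad h_k=\sum_{i\le k}\psi_i.$$

Let $B_k$ be one plus the number of jumps of $h_k$. Choose $M_k$ so that every orbit segment of the rotation by $\alpha$ of length at least $M_k$ has discrepancy at most $1/(kB_k)$.

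Start with $M_0=N_0=0$ and $\theta_0=1$. At stage $k$ we require
$$\left|\frac{\log(1/\theta_k)}{\lambda_kq_k}-1\right|\le\frac1{2k},\qquad
\sqrt{q_k}\ge100k\max\Big\{M_{k-1},\,N_{k-1},\,\frac1{\theta_{k-1}},\,c_{k,r},\,\frac1{\lambda_k}\Big\}.\tag{5}$$
The choice of $\alpha$ allows this with $q_k$ arbitrarily large. It follows that
$$\log(1/\theta_k)\ge50k\sqrt{q_k},\qquad N_k\le q_k^2,\qquad\sum_{i>k}N_i\theta_i\le\sqrt{\theta_{k+1}}=o(\theta_k).\tag{6}$$
Writing $m\alpha=mp_k/q_k+m\theta_k/q_k$, we see that for $0<|m|\le1/(2\theta_k)$,
$$\|m\alpha\|\ge\theta_k,\qquad\text{and}\qquad\|m\alpha\|\ge\frac1{2q_k}\ \text{ if }q_k\nmid m.\tag{7}$$

Since $J^k_{m+q_k}=J^k_m+\theta_k$, the interval $[b_{k-1,j},b_{k,j})$ is tiled by the levels with $m=N_{k-1,j}+iq_k$ and $0\le i<2c_{k,j}$. Telescoping modulo $2$ gives
$$\psi_k(x+\alpha)-\psi_k(x)=\phi_k(x)-\phi_{k-1}(x),\qquad h_k(x+\alpha)-h_k(x)=\phi_k(x).\tag{8}$$

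Put $b_j=\lim_kb_{k,j}$ and $\phi=\sum_je'_j\mathbf 1_{[0,b_j)}$. Then $0=b_0<\dots<b_r<1/4$.

The function $\psi_k$ is supported in $W_k=\bigcup_{m=1}^{N_k}J^k_m$. By (6), $h_k$ converges almost everywhere to a function $h$, with $\mathrm{Leb}\{h\ne h_k\}\le\sqrt{\theta_{k+1}}$. In particular $\mathrm{Leb}\{h\ne0\}<1/4$. Also $\phi(x)=h(x+\alpha)-h(x)$ almost everywhere.

**An optional extra point.** For Theorem B we are also given numbers $\xi_k\in(0,1)$. We then choose integers $0<m_k<q_k$ with
$$|m_k-\xi_kq_k|\le\sqrt{q_k}/k,$$
such that the closures of the levels $J^k_{m_k}$ are nested inside $[1/3,2/3]$. This is possible for large $q_k$, because the sequence $m\alpha$ visits any given interval with bounded gaps. Let $a$ be the point common to these closures.

### 5.2 The flow

Take the flat torus $\mathbb T\times[0,1]/\big((x,1)\sim(x+\alpha,0)\big)$, and one copy of it for each $s\in Q$. Slit the copies along $[0,b_r]\times\{1/2\}$. Reglue them so that an upward crossing at abscissa $x$ leads from sheet $s$ to sheet $s+\phi(x)$.

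The result $S$ is a connected $Q$-cover of the torus, branched with order two over the $r+1$ points $(b_j,1/2)$. By Riemann–Hurwitz it has genus $1+2^{r-2}(r+1)$. Give $S$ the analytic structure of this Riemann surface. At a ramification point the centred flat coordinate is $z=\zeta^2$. So $dx$ is an analytic closed 1-form whose zeros are nondegenerate saddles.

If $a$ is used, replace the flat chart $z$ at each point over $(a,1/2)$ by the chart $\zeta$ defined by $z=|\zeta|^2\zeta$. The transition is an analytic diffeomorphism away from the origin. The surface, the action of $Q$ and the form $dx$ all remain analytic.

Every compact analytic manifold embeds analytically in a Euclidean space [Mo]. Averaging the induced area form over $Q$ gives a $Q$-invariant analytic area form $\Omega$. Define a vector field $X$ by $i_X\Omega=-dx$. It is analytic, preserves $\Omega$, and has finitely many zeros.

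Away from the zeros write $\Omega=\varrho\,dx\wedge dy$, so that $X=\varrho^{-1}\partial_y$. At a ramification point the density of $\Omega$ is even in $\zeta$. Hence $\varrho=\mathrm{const}/|z|+O(1)$ there. Over $(a,1/2)$ we have $\varrho\asymp|z|^{-4/3}$.

The return map to the circles $\{y=0\}$ is $(x,s)\mapsto(x+\alpha,s+\phi(x))$. The return time is
$$\tau(x)=\int_0^1\varrho\,dy=\sum_{j=0}^rC_j\log\frac1{\|x-b_j\|}+\tau_a(x)+O(1).\tag{9}$$
Here $C_j>0$. The term $\tau_a$ is comparable to $\|x-a\|^{-1/3}$ if $a$ is used, and is $0$ otherwise. The function $\tau:\mathbb T\to(0,\infty]$ is continuous.

We normalise so that
$$\sum_jC_j=1,\qquad\int_{\mathbb T}\tau=1.$$
To do this, first scale $\Omega$ to get the first equality. Then multiply it by $e^{t\eta}$, where $\eta\ge0$ is an invariant analytic function vanishing exactly at the ramification points. (Average a product of squared Euclidean distances.) This leaves the $C_j$ unchanged, and the area takes every positive value as $t$ ranges over $\mathbb R$.

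Let $f$ be the time-one map of $X$.

### 5.3 Orbit segments

A *run* of length $n$ is a finite orbit $(x_t,s_t)_{0\le t<n}$ of the return map with all $\tau(x_t)<\infty$. Its *duration* is $\sum_t\tau(x_t)$.

Close up each return trajectory using horizontal arcs and fixed paths to a base point. Its homology class is a step function $\kappa:\mathbb T\times Q\to H_1(S,\mathbb R)$. The *class* of a run is $\sum_t\kappa(x_t,s_t)$.

A flow segment consists of a run and at most two incomplete passages, each with bounded displacement. This has two consequences.

* Every limit of class/duration along runs with $n\to\infty$ belongs to $\operatorname{rot}(f)$.
* Every nonzero $v\in\operatorname{rot}(f)$ is a limit of class$/T$, where $T\to\infty$ is at least the duration. Here $T\asymp n$, because $\kappa$ is bounded and $\inf\tau>0$.

For $\ell\in Q$ put
$$w_\ell=\int_{\mathbb T}\kappa(x,\ell+h(x))\,dx.$$
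The graph of $\ell+h$ is invariant almost everywhere. By the ergodic theorem, the intersection number of $w_\ell$ with the suitably oriented circle $\{y=0\}$ of sheet $s$ is $\mathrm{Leb}\{\ell+h=s\}$. This matrix is strictly diagonally dominant. So **the classes $w_\ell$ are linearly independent**.

Put $\omega_k=\sum_je'_j\chi_{k,j}$. Explicitly,
$$\omega_k(m)=e_j\quad\text{if }2iq_k<m\le(2i+1)q_k\text{ with }c_{k,j-1}\le i<c_{k,j},$$
and $\omega_k(m)=0$ for all other $m$.

Along a sequence of runs with $n\to\infty$, we always define $k$ by
$$\sqrt{q_k}\le n<\sqrt{q_{k+1}}.$$
Then $k\to\infty$, and (5) gives $M_{k-1},N_{k-1}=o(n)$. We speak of *tower runs over $I$* if the points $x_t$ lie successively in the levels $J^k_m$ for $m\in I$, where $I$ is an integer interval on which $|m|=O(N_k)$.

**Lemma 4.** *Consider runs with $n\to\infty$ and duration $O(n)$. After passing to a subsequence, $\ell=s_t-h_k(x_t)$ is a fixed element of $Q$, and either the class is $nw_\ell+o(n)$ or the runs are tower runs. For tower runs over $I$, the class is*
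$$\sum_{m\in I}w_{\ell+\omega_k(m)}+o(n).$$

*Proof.* Suppose $\phi(x_t)\ne\phi_k(x_t)$. Then $x_t$ is within $\sqrt{\theta_{k+1}}$ of some $b_j$. By (6) and (9), $\tau(x_t)$ is at least a constant times $k\sqrt{q_{k+1}}>kn$. This is impossible for large $n$.

So $\phi=\phi_k$ along the run, and $\ell$ is constant by (8). Thus
$$s_t=\ell+\psi_k(x_t)+h_{k-1}(x_t).$$

By (8), $\psi_k(x_t)$ changes only at visits to the intervals $[b_{k-1,j},b_{k,j})$. These are shorter than $1/(2q_k)$. By (7) there are at most $r(1+n/q_k)$ such visits.

Consider a stretch of length $n'$ on which $\ell+\psi_k(x_t)=\ell'$ is constant. On it we sum the bounded step function $\kappa(x,\ell'+h_{k-1}(x))$. This function has $O(B_{k-1})$ jumps and integral $w_{\ell'}+O(1/k)$. So the sum is $n'w_{\ell'}+O(n'/k+M_{k-1})$. Adding the stretches and using (5), the class of the run is
$$\sum_tw_{\ell+\psi_k(x_t)}+o(n).\tag{10}$$

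By (7), the run visits $W_k$ at most $N_k(1+2\theta_kn)=N_k+o(n)$ times. If it misses $W_k$, or if $n/N_k\to\infty$, then (10) equals $nw_\ell+o(n)$. Otherwise, along a subsequence, it meets $W_k$ and $n=O(N_k)$. It is then a tower run.

For a tower run, the relevant levels are disjoint by (7). On $J^k_m$ the function $\psi_k$ therefore equals $\sum_je'_j\chi_{k,j}(m-N_{k-1,j})$. This differs from $\omega_k(m)$ only when $m$ is within $N_{k-1}$ of a multiple of $q_k$. There are $O(N_{k-1}(1+n/q_k))=o(n)$ such $m$ in $I$. ∎

**Lemma 5.** *Runs with $n\to\infty$ have duration at least $n-o(n)$. For tower runs over $I$, let $\nu_j$ count the $m\in I$ with $m\equiv N_{k-1,j}\pmod{q_k}$. Then the duration is at least*
$$(1-o(1))\Big(n+\lambda_kq_k\sum_{j=0}^rC_j\nu_j\Big).\tag{11}$$
*This is an asymptotic equality if the run passes through the midpoints of the levels, $n\ge q_k/2$, and, when $a$ is used, $I$ contains no $m\equiv m_k\pmod{q_k}$.*

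*Proof.* For fixed $B$, unique ergodicity of the rotation gives
$$\sum_t\min(\tau(x_t),B)=n\int\min(\tau,B)+o(n).\tag{12}$$
Letting $B\to\infty$ proves the first assertion. The same bound holds if $o(n)$ steps are omitted.

In a tower run, the point in $J^k_m$ is within $O(N_k\theta_k)$ of $mp_k/q_k$. Likewise $b_j$ is within $O(N_k\theta_k)$ of $N_{k-1,j}p_k/q_k$, and $a$ is within $O(\theta_k)$ of $m_kp_k/q_k$. By (6),
$$N_k\theta_k=\theta_k^{1-o(1)}=o(1/q_k).$$
By (5) and (9), each step counted by $\nu_j$ therefore takes time at least $(1-o(1))C_j\lambda_kq_k$. These steps are distinct for distinct $j$, and there are $o(n)$ of them. Applying the first assertion to the other steps gives (11).

Now assume the extra hypotheses. At a step counted by $\nu_j$ we have
$$x_t-b_j\in\theta_k(\mathbb Z+\tfrac12)+o(\theta_k).$$
So this step takes time at most $C_j\log(3/\theta_k)+O(q_k^{1/3})$. The error terms add up to $o(n)$.

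Every other step lies within $o(1/q_k)$ of a point of $q_k^{-1}\mathbb Z$ that is not the nearest one to any singularity of $\tau$. Each such point is used $O(n/q_k)$ times. Near its singularities, $\tau$ is $O(\mathrm{dist}^{-1/3})$. So those of these steps that lie within $\varepsilon$ of a singularity contribute at most
$$O(n/q_k)\sum_{1\le i\le2\varepsilon q_k}(i/q_k)^{-1/3}=O(\varepsilon^{2/3}n).$$
By (12), the remaining steps contribute at most $n+o(n)$. Let $\varepsilon\to0$. ∎

## 6. Proofs of Theorems B and C

### Proof of Theorem B

Take $r=1$ and $c_{k,1}=1$. Then $S$ has genus two, $Q=\{0,1\}$, $N_k\le3q_k$, and $\omega_k=\mathbf 1_{(0,q_k]}$. Let $\xi_k\in(0,1)$ accumulate at every point of $[0,1]$. Use the extra point $a$, and set
$$\lambda_k=2\sqrt{\xi_k(1-\xi_k)}.$$

*Upper bound.* Write a nonzero $v\in\operatorname{rot}(f)$ as a limit of class$/T$. Lemmas 4 and 5 give $v=xw_0+yw_1$ with $x,y\ge0$ and $x+y\le1$. If $xy=0$ we are done.

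Suppose $xy>0$. The runs are then tower runs over intervals $I$, and $T=O(q_k)$. A level $m\in I$ with $m\equiv m_k\pmod{q_k}$ would lie within $O(\theta_k)$ of $a$. Passing it would take time at least a constant times $\theta_k^{-1/3}$, which is much larger than $q_k$. Hence
$$I\subset\big(m_k+(i-1)q_k,\ m_k+iq_k\big)$$
for some integer $i$.

In this interval, $\omega_k$ is constant on each side of $iq_k$. Let $n^-$ and $n^+$ count the levels of $I$ with $m\le iq_k$ and $m>iq_k$. By Lemma 4, along a subsequence, $n^-/T$ and $n^+/T$ converge to $x$ and $y$ in some order. In particular $n^\pm\asymp n$. Since $|m_k-\xi_kq_k|=o(n)$, we get
$$n^-\le(1+o(1))(1-\xi_k)q_k,\qquad n^+\le(1+o(1))\xi_kq_k.$$

As $N_{k-1}=o(n)$, the interval $I$ contains both $iq_k$ and $iq_k+N_{k-1}$. So $\nu_0=\nu_1=1$, and (11) gives
$$T\ge(1-o(1))(n^-+n^++\lambda_kq_k)\ge(1-o(1))\big(\sqrt{n^-}+\sqrt{n^+}\big)^2.$$
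Therefore $\sqrt x+\sqrt y\le1$.

*Lower bound.* Fix $\xi\in(0,1)$ and a subsequence with $\xi_k\to\xi$. Take the midpoint runs over $m_k-q_k<m<m_k$, starting on the sheet that gives $\ell=0$. By Lemma 5 their duration is asymptotic to $q_k(1+\lambda_k)$. Lemma 4 then gives
$$\frac{(1-\xi)w_0+\xi w_1}{(\sqrt{1-\xi}+\sqrt\xi)^2}\in\operatorname{rot}(f).$$
These points are dense in the arc $\sqrt x+\sqrt y=1$. Compactness and Theorem A give the whole region.

By strict concavity of the square root, the midpoint of two distinct points of the arc lies outside the region. So a convex subset contains at most one point of the arc. Hence $\operatorname{rot}(f)$ is not a countable union of convex sets.

*Other genera.* Lift the flow to a connected unbranched cover of degree $g-1$. The covering induces a linear map in homology, which sends the new rotation set onto the old one. So the new set is not a countable union of convex sets either.

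*Transitivity.* A vertical segment joining two cone points of the flat structure would force $b_1\equiv m\alpha$ for some $m\in\mathbb Z$. For large $k$ this gives
$$0<\|(m-N_k)\alpha\|=b_1-b_{k,1}<\theta_k,$$
which contradicts (7). So there is no such segment, on $S$ or on its covers. By Keane's minimality criterion [K], every infinite vertical half-line is then dense. Most of them avoid the rest points, so our flow $\varphi^t$ has dense forward orbits.

For nonempty open sets $U,U'$, the set $\{t>0:\varphi^tU\cap U'\ne\emptyset\}$ is therefore open and unbounded. The numbers having an integer multiple in it form an open dense subset of $(0,\infty)$. By Baire's theorem some $\varphi^t$ is transitive. Rescaling time makes it the time-one map, and only rescales the rotation set. ∎

**Remark.** The proof of the upper bound shows that limits with $xy>0$ require $\lambda_kq_k/2\le T=O(q_k)$. By (5) and (6), this implies $q_{k-1}^2<T<q_k^2$. Along the flow times $q_k^2$, all limits therefore lie on the two axes. So the sets $\Delta_n(\mathbb H)/n$ do not converge, since their limit would have to be $\operatorname{rot}(f)$.

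### Proof of Theorem C

Write $\sigma(u)=u_1+\dots+u_d$. After scaling $K$, assume $\sigma\le1/2$ on $K$. Choose rational points $u^k\in(0,\infty)^d$ with $\sigma(u^k)\le2/3$ whose set of subsequential limits is $K$. Choose integers $D_k\to\infty$ such that $D_ku^k/\sigma(u^k)\in\mathbb Z^d$.

Take $r=d+2$ and do not use the extra point. The genus is then $1+2^d(d+3)$, and all rest points are nondegenerate saddles. Put $\lambda_k=1/\sigma(u^k)-1$. Let the increments $c_{k,j}-c_{k,j-1}$, for $j=1,\dots,r$, be
$$D_k,\quad\frac{D_ku^k_1}{\sigma(u^k)},\quad\dots,\quad\frac{D_ku^k_d}{\sigma(u^k)},\quad D_k.$$
Thus $c_{k,r}=3D_k$. Define the injective linear map
$$\iota(u)=\frac16\Big(\sigma(u)\,(3w_0+w_{e_1}+w_{e_r})+\sum_{j=1}^du_jw_{e_{j+1}}\Big).$$

*The inclusion $\iota(K)\subset\operatorname{rot}(f)$.* Let $u\in K\setminus\{0\}$, and take a subsequence with $u^k\to u$. Consider the midpoint runs over $(0,6D_kq_k]$ with $\ell=0$. By Lemma 5 their duration is asymptotic to $n(1+\lambda_k)=n/\sigma(u^k)$. By Lemma 4 their class is $n\,\iota(u^k)/\sigma(u^k)+o(n)$. Hence $\iota(u)\in\operatorname{rot}(f)$. Also $0\in\operatorname{rot}(f)$.

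*The reverse inclusion.* Suppose $u\ne0$ and $\iota(u)\in\operatorname{rot}(f)$. Write $\iota(u)$ as a limit of class$/T$. By Lemma 4 its coefficients in the $w_\ell$ are nonnegative. So $u\ge0$, and the coefficients of $w_0$, $w_{e_1}$ and $w_{e_r}$ are positive.

The runs are therefore tower runs, and
$$\{0,e_1,e_r\}\subset\ell+\{0,e_1,\dots,e_r\}.$$
This forces $\ell=0$.

The interval $I$ contains a level with $\omega_k=e_1$ and a level with $\omega_k=e_r$. It therefore contains every level with $\omega_k\in\{e_2,\dots,e_{r-1}\}$. Comparing the coefficients of the corresponding classes gives
$$u=\lim t\,u^k,\qquad\text{where }t=\frac{6D_kq_k}{\sigma(u^k)\,T}.$$
In particular $6D_kq_k/T\to\sigma(u)$.

The sum of all coefficients of $\iota(u)$ is also $\sigma(u)$, and by Lemma 4 it equals $\lim n/T$. Hence $n\sim6D_kq_k$. Since $D_k\to\infty$, we have $\nu_j\sim n/q_k$ for every $j$. Now (11) gives
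$$T\ge(1-o(1))\,n/\sigma(u^k),$$
so $\limsup t\le1$. Passing to a subsequence, $u=t_\infty u'$ with $u'\in K$ and $0\le t_\infty\le1$. Since $K$ is star-shaped, $u\in K$. ∎
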